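\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\de}{\partial}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ds}{\mathsf d}
\newcommand{\nn}{\mathsf n}
\newcommand{\Tadv}{T_{\rm adv}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\step}[1]{\smallskip\noindent$\diamond$ \emph{#1.}}
\renewcommand{\Re}{\operatorname{Re}}
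\renewcommand{\Im}{\operatorname{Im}}

\title{Viscous Gr\"obli triangles by comparison with the heat kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Three point vortices can move self-similarly, along the expanding or collapsing
triangles found by Gr\"obli. Dolce and Tirotta proved that, at high Reynolds
number, the Navier--Stokes solution issued from such a triangle stays close to
three Lamb--Oseen vortices, for stretched-exponential times in the expanding case
and until shortly before the collision in the collapsing case. We give a short
proof of their theorem, with explicit time scales and slightly better bounds. It
needs no approximate solution and no weighted energy space. Each rescaled vortex
is less concentrated than the Gaussian, so its distance to the Gaussian is
controlled by its excess second moment. We estimate this one number from the
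balance laws for the second moment, the energy and the enstrophy.
\end{abstract}

\maketitle

\section{Introduction}

The Helmholtz--Kirchhoff system is the classical model for the motion of
concentrated planar vortices \cite{MP}. Its validity in a slightly viscous fluid
was first studied by Marchioro \cite{Ma}, see also Ceci and Seis \cite{CS}. For
atomic initial data, Gallay \cite{Ga} identified the shape of the vortices as well
as their positions: on any fixed time interval without collisions, the solution is
close to a sum of Lamb--Oseen vortices. Much longer times have since been reached
for vortex rings, dipoles and crystals \cite{GS2,DG,DD}, with the help of the form
that Gallay and \v Sver\'ak \cite{GS1} gave to Arnold's variational method.

The self-similar triangles of Gr\"obli \cite{Gr,Ar} were treated recently by Dolce
and Tirotta \cite{DT} and, in the collapsing case, independently by Nguyen
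\cite{Ng}. Both proofs have the same plan. One constructs an approximate solution,
of order four in \cite{DT} and five in \cite{Ng}. One estimates the remainder with
an Arnold-type energy, whose weight is glued from three regions. Finally, one
controls the centers through the spectrum of the linearized point vortex system.

In this paper we prove the main theorem of \cite{DT} without these three steps.
From the theory of the Navier--Stokes equations we use only the well-posedness for
atomic data and the comparison principle for rearrangements. Both are stated in
Section~\ref{sec:facts}.

\subsection{Mathematical setting}
We identify $\R^2$ with $\mathbb C$ and consider
\begin{equation}\label{eq:NS}
 \de_t\omega+(K*\omega)\cdot\nabla\omega=\nu\Delta\omega,\qquad
 \omega|_{t=0}=\sum_{i=1}^3\Gamma_i\delta_{z_i^{\rm in}},\qquad
 K(x)=\frac{x^\perp}{2\pi|x|^2}=\frac{\ii}{2\pi\bar x},
\end{equation}
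with nonzero circulations $\Gamma_i$. The Helmholtz--Kirchhoff system is
\begin{equation}\label{eq:HK}
 \dot z_i=\sum_{j\ne i}\Gamma_jK(z_i-z_j),\qquad z_i(0)=z_i^{\rm in}.
\end{equation}
As in \cite{DT}, set $\Gamma=\max_i|\Gamma_i|$, $\gamma_i=\Gamma_i/\Gamma$,
$d=\max_{i,j}|z_i^{\rm in}-z_j^{\rm in}|$ and $\nn_i=z_i^{\rm in}/d$. A
\emph{Gr\"obli triangle} is a solution of \eqref{eq:HK} with
$\sum_i\gamma_i\nn_i=0$ of the form
\[
 z_i(t)=d\,(1+\varsigma\tau)^{\frac12+\ii\frac\beta\alpha}\,\nn_i,\qquad
 \tau=\frac t{\Tadv},\qquad \Tadv=\frac{d^2}{|\alpha|\Gamma},\qquad
 \varsigma=\operatorname{sign}\alpha .
\]
The real numbers $\alpha\ne0$ and $\beta$ depend only on $\{\gamma_i,\nn_i\}$. The
triangle expands if $\varsigma=1$ and collapses if $\varsigma=-1$. Its size is
$\ds(t)=d\sqrt{1+\varsigma\tau}$, and the conservation laws of \eqref{eq:HK} force
\begin{equation}\label{eq:grobli}
 \sum_{i<j}\gamma_i\gamma_j=0,\qquad \sum_{i<j}\gamma_i\gamma_j|\nn_i-\nn_j|^2=0.
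\end{equation}
We use the dimensionless quantities
\begin{equation}\label{eq:param}
 \delta=\frac\nu\Gamma,\qquad \eps(t)=\frac{\sqrt{\nu t}}{\ds(t)},\qquad
 \kappa(t)=\frac{\eps^2}{\delta}=\frac{\Gamma t}{\ds^2}
 =\frac{\tau}{|\alpha|(1+\varsigma\tau)},\qquad
 \ell(t)=1+|\log(1+\varsigma\tau)| .
\end{equation}
The functions $\eps$, $\kappa$ and $\ell$ are increasing.

Write $\omega=\sum_i\omega_i$, where $\omega_i$ solves the linear equation with
velocity $K*\omega$ and datum $\Gamma_i\delta_{z_i^{\rm in}}$. The center $Z_i$ and
the profile $\Omega_i$ of the $i$-th vortex are defined by
\begin{equation}\label{eq:profile}
 Z_i(t)=\frac1{\Gamma_i}\int x\,\omega_i(x,t)\dd x,\qquad
 \omega_i(x,t)=\frac{\Gamma_i}{\nu t}\,\Omega_i\Big(\frac{x-Z_i(t)}{\sqrt{\nu t}},t\Big).
\end{equation}
Thus $\Omega_i$ has zero first moments, which is the modulation condition of
\cite{DT}. The Lamb--Oseen profile is $G(\xi)=(4\pi)^{-1}e^{-|\xi|^2/4}$.

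\subsection{Main result}
In the collapsing case we fix any $p'\in(0,1)$. In the expanding case we put
$p'=0$. Define
\[
 T_\delta=\begin{cases}\Tadv\exp(\delta^{-1/26})&\text{if }\varsigma=1,\\
 (1-\delta^{p'})\Tadv&\text{if }\varsigma=-1.\end{cases}
\]

\begin{theorem}\label{thm:main}
Let the initial datum in \eqref{eq:NS} generate a Gr\"obli triangle. There are
$\delta_0>0$ and $C_0>1$, depending only on $\{\gamma_i,\nn_i\}$ and $p'$, and in
particular not on $d$, such that for $\delta\le\delta_0$, $0<t<T_\delta$ and
$i=1,2,3$,
\begin{equation}\label{eq:main}
 \int\jx^{12}\,|\Omega_i(\xi,t)-G(\xi)|\dd\xi\le C_0\,\eps(t)^2,\qquad
 \frac{|Z_i(t)-z_i(t)|}{\ds(t)}\le C_0\,\eps(t)^4\ell(t)^3 .
\end{equation}
In particular,
\begin{equation}\label{eq:L1}
 \frac1\Gamma\Big\|\omega(t)-\frac1{\nu t}\sum_{i=1}^3\Gamma_i\,
 G\Big(\frac{\cdot-Z_i(t)}{\sqrt{\nu t}}\Big)\Big\|_{L^1}\le 3C_0\,\eps(t)^2 .
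\end{equation}
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{DT} states that the left-hand side of \eqref{eq:L1} is at most
$C(\eps^2+\delta\sqrt\eps)$, and that $|Z_i-z_i|\le C\sqrt\delta\,\eps^2\ds$. It does
so for $t<\Tadv\exp(\delta^{-p})$ with $p<p_0$, or for $t<(1-\delta^{p'})\Tadv$ with
$p'<p_0'$, where $p_0$ and $p_0'$ are small and not specified.
Theorem~\ref{thm:main} contains this statement, with $p_0=1/26$ and $p_0'=1/3$.
Indeed, $\eps^2\ell^3\le C\delta^{23/26}$ in the expanding case, and
$\eps^2\ell^3\le C\delta^{2/3}|\log\delta|^3$ in the collapsing case with $p'=1/3$.
Both bounds are $O(\sqrt\delta)$.
\end{remark}

\begin{remark}
By \eqref{eq:main}, $|Z_i-z_i|/\sqrt{\nu t}\le C\eps^3\ell^3\le C\eps^2$. Hence
\eqref{eq:L1} also holds with $z_i$ in place of $Z_i$, with a larger constant. This
recovers the $L^1$ estimate that Nguyen \cite{Ng} obtained for every $p'<1$. We do
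not recover the higher order expansions of the profiles given in \cite{DT,Ng}, and
the bound on the centers in \cite{Ng} has no factor $\ell^3$. The exponent $1/26$ is
not optimized.
\end{remark}

\subsection{The vortex burst limit}
The application in \cite{DT} to the vortex bursts of Grotto and Pappalettera
\cite{GP} follows at once. Fix an expanding configuration $\{\Gamma_i,\nn_i\}$, a
phase $\beta_*\in\R$ and a time $t_\star>0$. Let
\[
 z_i^{\rm b}(t)=\sqrt{\alpha\Gamma t}\;
 e^{\ii\beta_*+\ii\frac\beta\alpha\log(t/t_\star)}\,\nn_i,\qquad z_i^{\rm b}(0)=0 .
\]

\begin{corollary}\label{cor:burst}
Suppose that $d_\nu\to0$ and $d_\nu^2\exp(\delta^{-1/26})\to\infty$ as $\nu\to0$. Let
$\omega_\nu$ solve \eqref{eq:NS} with
$z_i^{\rm in}=z_i^{\rm b}(d_\nu^2/(\alpha\Gamma))$. Then, for every $T>0$,
\[
 \sup_{0<t\le T}\ \sup_{\operatorname{Lip}\varphi\le1}
 \Big|\int\varphi\,\omega_\nu(t)\dd x-\sum_i\Gamma_i\varphi(z_i^{\rm b}(t))\Big|
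 \longrightarrow0\qquad\text{as }\nu\to0 .
\]
\end{corollary}

\subsection{Main ideas}
Fix one vortex, and write $\Omega$ for its profile and $w=\Omega-G$. Whatever the
velocity field, $\Omega$ is less concentrated than $G$ in the sense of
rearrangements. Gallagher, Gallay and Lions \cite{GGL} showed that such a profile
equals $G$ if the excess second moment $m=\frac14\int|\xi|^2w$ vanishes. Combining
their idea with the relative entropy of Gallay and Wayne \cite{GW} gives
$\|w\|_{L^1}^2\lesssim m$. So the task is to prove $m\lesssim\eps^4$.

\step{The strain} The self-interaction conserves $m$, but the strain of the other
vortices forces it by a term of size $\kappa\sqrt m$. This term is linear in $w$. We
remove it by adding to $m$ one integral $\frac12\int\phi\,w$, where $\phi$ is the dual
counterpart of the leading deformation computed in \cite{Ga}. What remains has the
form
\[
 t\de_tm+m\lesssim\kappa\,\|w\|_{L^1}\sqrt m+(1+\kappa)\,\eps^2(\sqrt m+\eps^2).
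\]

\step{The quadratic term} Since $\kappa$ is not small, $\|w\|_{L^1}$ needs separate
control. We get it from the deficits $D$ and $N$ of energy and enstrophy with
respect to $G$. They are nonnegative, and $t\de_tD=-N$ up to harmless terms. We show
in Section~\ref{sec:ineq} that each of $D$ and $t\de_tN+3N$ controls
$\|w\|_{L^2}^2$, up to a small multiple of $m$. A linear combination of $m$, $D$ and
$N$ is then a Lyapunov functional, in the spirit of hypocoercivity \cite{Vi}.

Using the energy in this way goes back to Arnold, see \cite{GS1}. The energy deficit
with respect to the symmetric rearrangement has been applied to concentrated Euler
vortices by Meyer \cite{Me}. Hou, Qin, Song and Zhang \cite{HQSZ} use it to bound
moments of inertia, by an argument related to our Lemma~\ref{lem:energy}.
Lemma~\ref{lem:enstrophy} is a local stability estimate for the logarithmic Sobolev
inequality behind the sharp decay estimates of Carlen and Loss \cite{CL}.

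\step{Tails and centers} The tails are handled by a confinement argument of the kind
used in \cite{Ma,ISG}, with a cutoff that follows the streamlines, as the weights of
\cite{Ga} do. The centers are controlled by the conserved quantities of
\eqref{eq:HK}, as Zbarsky \cite{Zb} did for vortex patches. That this is possible is
also remarked in \cite[Section~5]{DT}.

\subsection{Notations and conventions}
Integrals without a domain are over $\R^2$, and $\|\cdot\|_p$ is the $L^p$ norm. We
write $\jx=(1+|\xi|^2)^{1/2}$ and $y=|\xi|^2/4$, and $\de_\theta=\xi^\perp\cdot\nabla$
for the angular derivative. The operator $\Delta^{-1}$ is the convolution with
$(2\pi)^{-1}\log|\cdot|$, and $u_f=K*f=\nabla^\perp\Delta^{-1}f$. Unless stated
otherwise, constants depend only on $\{\gamma_i,\nn_i\}$, on $p'$ and on their
subscripts. We repeatedly use the following fact. If $X$ is bounded near $t=0$,
$c>0$ and $F$ is nondecreasing, then
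\begin{equation}\label{eq:ode}
 t\de_tX+cX\le F\qquad\Longrightarrow\qquad X\le F/c .
\end{equation}

\section{Self-similar Helmholtz--Kirchhoff dynamics}

We first show that an approximate solution of \eqref{eq:HK} stays near the Gr\"obli
triangle. By \eqref{eq:param},
\begin{equation}\label{eq:clock}
 \int_0^t\kappa\,\frac{\dd s}s=\int_0^t\frac{\Gamma}{\ds^2}\dd s=\frac{\ell(t)-1}{|\alpha|}.
\end{equation}
Both $\eps^4$ and $\ds^2\eps^4=\nu t\eps^2$ are increasing. Therefore, for $j\ge0$,
\begin{equation}\label{eq:integrals}
 \int_0^t\eps^4\ell^j\,\frac\Gamma{\ds^2}\dd s
 +\frac1{\ds(t)^2}\int_0^t\eps^4\ell^j\,\Gamma\dd s\le C\eps(t)^4\ell(t)^{j+1}.
\end{equation}

\begin{lemma}\label{lem:centers}
There is $c_0\in(0,\frac14\min_{i\ne j}|\nn_i-\nn_j|)$ with the following property.
Suppose that $Z_i(0)=z_i^{\rm in}$ and that, on $(0,T]$,
\[
 \sum_i\gamma_iZ_i=0,\qquad |Z_i-z_i|\le c_0\ds,\qquad
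 \Big|\dot Z_i-\sum_{j\ne i}\Gamma_jK(Z_i-Z_j)\Big|\le C_1\eps^4\,\frac\Gamma\ds .
\]
Then $|Z_i-z_i|\le C\eps^4\ell^3\ds$ on $(0,T]$, where $C$ may depend on $C_1$.
\end{lemma}

\begin{proof}
Let $q=Z_2-Z_1$ and $\zeta=(Z_3-Z_1)/q$. Let $q_0(t)$ and the constant $\zeta_0$ be
the same quantities for $z$. The equations give
\begin{equation}\label{eq:side}
 \bar q\,\dot q=\Gamma\big(\Xi(\zeta)+O(\eps^4)\big),\qquad
 \bar q_0\,\dot q_0=\Gamma\,\Xi(\zeta_0),\qquad
 \Xi(\zeta)=\frac{\ii}{2\pi}\Big(\gamma_1+\gamma_2+\frac{\gamma_3}{\bar\zeta}
 +\frac{\gamma_3}{1-\bar\zeta}\Big).
\end{equation}
Since $|q_0|$ is not constant,
\[
 \Re\Xi(\zeta_0)=\frac{\gamma_3\Im\zeta_0}{2\pi}
 \Big(\frac1{|1-\zeta_0|^2}-\frac1{|\zeta_0|^2}\Big)\ne0 .
\]
The quantities $\mathcal H=\sum_{i<j}\gamma_i\gamma_j\log|Z_i-Z_j|^2$ and
$\mathcal I=\sum_{i<j}\gamma_i\gamma_j|Z_i-Z_j|^2$ are conserved by \eqref{eq:HK}.
Hence $|\dot{\mathcal H}|\le C\eps^4\Gamma/\ds^2$ and
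$|\dot{\mathcal I}|\le C\eps^4\Gamma$. As $\mathcal I(0)=0$, \eqref{eq:integrals} gives
$|\mathcal H-\mathcal H(0)|+|\mathcal I|/|q|^2\le C\eps^4\ell$. By \eqref{eq:grobli},
\[
 \mathcal H=\gamma_1\gamma_3\log|\zeta|^2+\gamma_2\gamma_3\log|1-\zeta|^2,\qquad
 \frac{\mathcal I}{|q|^2}=\gamma_1\gamma_2+\gamma_1\gamma_3|\zeta|^2
 +\gamma_2\gamma_3|1-\zeta|^2 .
\]
The Jacobian of this map of $\zeta$ is $-8\pi\gamma_1\gamma_2\gamma_3\Re\Xi(\zeta)$,
which is nonzero at $\zeta_0$. If $c_0$ is small, the inverse function theorem yields
$|\zeta-\zeta_0|\le C\eps^4\ell$.

Consequently $|\bar q\dot q-\bar q_0\dot q_0|\le C\Gamma\eps^4\ell$ by \eqref{eq:side}.
Integrating the real part gives $\big||q|^2-|q_0|^2\big|\le C\ds^2\eps^4\ell^2$. Then
$|\dot q/q-\dot q_0/q_0|\le C\eps^4\ell^2\,\Gamma/\ds^2$, and one more integration gives
$|q/q_0-1|\le C\eps^4\ell^3$. Finally, $\sum_i\gamma_i\ne0$, because
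$(\sum_i\gamma_i)^2=\sum_i\gamma_i^2$. So each $Z_i$ is a fixed linear combination of
$q$ and $\zeta q$, and the lemma follows.
\end{proof}

\section{The self-similar framework}

\subsection{Two classical results}\label{sec:facts}
The first is the well-posedness of \eqref{eq:NS}, see \cite{GG} and
\cite[Section~2]{Ga}. The solution is global, unique, and smooth for $t>0$. Each
$\omega_i/\Gamma_i$ is a positive probability density, and
\begin{equation}\label{eq:gauss}
 \frac{\omega_i(x,t)}{\Gamma_i}\le\frac{C_\delta}{\nu t}
 \exp\Big(-\frac{|x-z_i^{\rm in}|^2}{5\nu t}\Big).
\end{equation}
We use \eqref{eq:gauss} only qualitatively. It shows that
$|Z_i-z_i^{\rm in}|\le C_\delta\sqrt{\nu t}$ and that all moments of $\Omega_i$ are
bounded in time for fixed $\delta$. Together with parabolic regularity, it justifies
the integrations by parts below.

The second is the comparison principle, see \cite{ALT} and \cite[Section~4]{GGL}. Let
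$f^\#$ be the symmetric decreasing rearrangement of $f\ge0$. We write $f\preceq g$ if
$\int_Bf^\#\le\int_Bg^\#$ for every disk $B$ centered at the origin. Equivalently,
$\int\Phi(f)\le\int\Phi(g)$ for every convex $\Phi\ge0$ with $\Phi(0)=0$.

\begin{proposition}[\cite{ALT,GGL}]\label{prop:comparison}
If $f\preceq g=g^\#$, then $e^{s\Delta}f\preceq e^{s\Delta}g$ for all $s>0$. If
$\de_tf+v\cdot\nabla f=\nu\Delta f$, where $v$ is divergence-free and bounded with all
its derivatives, and $f(0)$ is continuous and rapidly decreasing, then
$f(t)\preceq e^{\nu t\Delta}f(0)^\#$.
\end{proposition}

Apply this to $\omega_i/\Gamma_i$ from an initial time $t_0>0$, and let $t_0\to0$. By
\eqref{eq:gauss}, the rearranged data converge to a Dirac mass. We obtain
\begin{equation}\label{eq:dom}
 \Omega_i(t)\preceq G\qquad\text{for all }t>0 .
\end{equation}
In particular $\Omega_i\le1/(4\pi)$, and so $\|u_{\Omega_i}\|_\infty\le C$.

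\subsection{The equation for the profiles}
Set $b_{ij}=(Z_i-Z_j)/\sqrt{\nu t}$ and
\[
 U_i(\xi)=\sum_{j\ne i}\gamma_j\,u_{\Omega_j}(\xi+b_{ij}),\qquad
 \langle U_i\rangle=\int U_i\,\Omega_i,\qquad V_i=U_i-\langle U_i\rangle .
\]
Since $K$ is odd, \eqref{eq:profile} gives
\begin{equation}\label{eq:Z}
 \dot Z_i=\frac{\Gamma}{\sqrt{\nu t}}\,\langle U_i\rangle,\qquad\sum_i\gamma_iZ_i=0 .
\end{equation}
From now on we drop the index $i$ when only one vortex is involved. Its profile
solves
\begin{equation}\label{eq:Omega}
 t\de_t\Omega=\cL\Omega-\frac1\delta(\gamma u_\Omega+V)\cdot\nabla\Omega,\qquad
 \cL=\Delta+\tfrac12\xi\cdot\nabla+1 .
\end{equation}
We put
\[
 w=\Omega-G,\qquad W=\int\jx^{12}|w|,\qquad m=\int y\,w .
\]
Note that $\int w=0$ and $\int\xi w=0$.

Let $\cL^*=\Delta-\frac12\xi\cdot\nabla$. Testing \eqref{eq:Omega} against a function
$f(\xi,t)$ of polynomial growth, we get
\begin{equation}\label{eq:test}
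 t\de_t\int f\,\Omega=\int\Big(t\de_tf+\cL^*f+\frac1\delta(\gamma u_G+V)\cdot\nabla f\Big)\Omega
 +\frac\gamma\delta\int(u_w\cdot\nabla f)\,G+\frac\gamma\delta B(f),
\end{equation}
where
\[
 B(f)=\int(u_w\cdot\nabla f)\,w=\frac12\iint K(\xi-\eta)\cdot
 \big(\nabla f(\xi)-\nabla f(\eta)\big)\,w(\xi)w(\eta)\dd\xi\dd\eta .
\]
Here $u_G=\varpi\,\xi^\perp$, with $\varpi=(1-e^{-y})/(8\pi y)$.

Take $f=y$. Then $B(y)=0$ and $u_G\cdot\nabla y=0$. Moreover $G\nabla y=-\nabla G$ is
orthogonal to divergence-free fields, and $\int yG=1$. Hence
\begin{equation}\label{eq:m}
 t\de_tm+m=\frac1{2\delta}\int(\xi\cdot V)\,w .
\end{equation}

\subsection{The field of the other vortices}

\begin{lemma}\label{lem:field}
Assume that $\eps\le1$, and that $|Z_j-z_j|\le c_0\ds$ and $\int\jx^{12}\Omega_j\le M$
for all $j$. Then, with constants that may depend on $M$,
\begin{equation}\label{eq:Zerr}
 \Big|\dot Z_i-\sum_{j\ne i}\Gamma_jK(Z_i-Z_j)\Big|
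 \le C\big(\eps^4+\eps^2\max_jW_j\big)\frac\Gamma\ds .
\end{equation}
Moreover $V=\nabla^\perp P+R$, where $P=P_2+P_3$, $P_n=\Re(a_n(t)\xi^n)$,
$\nabla\cdot R=0$, and
\begin{equation}\label{eq:PR}
 |a_n|\le C\eps^n,\qquad|t\de_ta_n|\le C(1+\kappa)\eps^n,\qquad
 |R|\le C(\eps^4+\eps^3W)\jx^4 .
\end{equation}
\end{lemma}

\begin{proof}
By H\"older's inequality and $\Omega_j\le1/(4\pi)$, for every $x\in\R^2$,
\begin{equation}\label{eq:holder}
 \int\frac{\langle\eta\rangle^5\,\Omega_j(\eta)}{|x-\eta|}\dd\eta
 \le M^{5/12}\Big(\int\frac{\Omega_j(\eta)}{|x-\eta|^{12/7}}\dd\eta\Big)^{7/12}\le C .
\end{equation}
Let $b=b_{ij}$, so that $|b|$ is comparable to $1/\eps$. Since $|b|\le|b+\zeta|+|\zeta|$,
\[
 \Big|\frac1{b+\zeta}-\sum_{l=0}^{n-1}\frac{(-\zeta)^l}{b^{l+1}}\Big|
 =\frac{|\zeta|^n}{|b|^n|b+\zeta|}
 \le C\eps^{n+1}\Big(|\zeta|^n+\frac{|\zeta|^{n+1}}{|b+\zeta|}\Big).
\]
Put $\zeta=\xi-\eta$ and $n\le4$. By \eqref{eq:holder}, the integral of the right-hand
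side against $\Omega_j(\eta)$ is at most $C\eps^{n+1}\jx^{n+1}$.

First take $n=4$ and integrate also against $\Omega_i(\xi)$. The complex moments
$\int\xi^lG$ vanish for $l\ge1$. So the term $l=1$ is zero, and the terms $l=2,3$ are
$O(\eps^3\max_jW_j)$. Thus
$\langle U_i\rangle=\sum_{j\ne i}\gamma_jK(b_{ij})+O(\eps^5+\eps^3\max_jW_j)$, which is
\eqref{eq:Zerr}. In particular $|\langle U_i\rangle|\le C\eps$, and
\[
 |t\de_tb_{ij}|=\Big|-\frac12b_{ij}+\frac1\delta\big(\langle U_i\rangle-\langle U_j\rangle\big)\Big|
 \le C(1+\kappa)|b_{ij}| .
\]

Next take $n=3$. We have $\nabla^\perp\Re F=\ii\,\overline{F'}$ for holomorphic $F$, and
$\Omega_j$ is centered. Therefore, up to a vector independent of $\xi$,
\[
 U_i=\nabla^\perp P+O(\eps^4\jx^4),\qquad
 a_n=\frac{(-1)^{n-1}}{2\pi n}\sum_{j\ne i}\gamma_j\,b_{ij}^{-n}.
\]
It remains to subtract the mean with respect to $\Omega_i$, and to note that
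$\int\nabla P\,\Omega_i=\int\nabla P_3\,w_i=O(\eps^3W_i)$.
\end{proof}

\subsection{The corrector}
The next lemma provides the test function that cancels the contribution of $P$ to
\eqref{eq:m}.

\begin{lemma}\label{lem:corrector}
For $n=2,3$ there is a real radial function $g_n$ such that $\phi_n=g_n\xi^n$ is
smooth, $|\nabla^j\phi_n|\le C\jx^5$ for $j\le2$, and
\begin{equation}\label{eq:corrector}
 \varpi\phi_n+\tfrac12\Delta^{-1}(G\phi_n)=\xi^n .
\end{equation}
\end{lemma}

\begin{proof}
Let $h=G/(2\varpi)=y/(e^y-1)$ and write $\varpi\phi_n=\psi=g(|\xi|)\xi^n$. Then
\eqref{eq:corrector} reads $\psi+\Delta^{-1}(h\psi)=\xi^n$. In polar coordinates, this is
\[
 g(r)=1+\frac1{2n}\int_0^\infty\min\{1,(s/r)^{2n}\}\,h(s)g(s)\,s\dd s .
\]
Since $\int_0^\infty h(s)\,s\dd s=\pi^2/3<4\le2n$, the contraction principle gives a
bounded real solution $g$. Now $\Delta\psi=-h\psi$, and $h$ is bounded with all its
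derivatives. Interior elliptic estimates on unit disks show that $\psi$ is smooth and
that $|\nabla^j\psi|\le C_j\jx^n$. Finally $|\nabla^j(1/\varpi)|\le C_j\jx^2$.
\end{proof}

\section{Profiles dominated by the Gaussian}\label{sec:ineq}

Time plays no role in this section. We consider a smooth, rapidly decreasing
probability density $\Omega>0$ such that
\[
 \Omega\preceq G,\qquad\int\xi\,\Omega=0,\qquad\int\jx^{24}\Omega\le M .
\]
Constants depend only on $M$ and on their subscripts. Besides $w$, $W$ and $m$, we use
\[
 D=\frac1{4\pi}\iint\log|\xi-\eta|\,\big(\Omega(\xi)\Omega(\eta)-G(\xi)G(\eta)\big)\dd\xi\dd\eta,
\]
\[
 N=\|G\|_2^2-\|\Omega\|_2^2,\qquad\Pi=2\|\nabla\Omega\|_2^2-\|\Omega\|_2^2 .
\]
These are the energy deficit, the enstrophy deficit, and the rate at which
\eqref{eq:Omega} produces the latter. Since $\Omega$ and $G$ have equal mass, the
inequality $\int\Phi(\Omega)\le\int\Phi(G)$ holds for convex $\Phi$ with $\Phi(0)=0$
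whatever their sign. For $\Phi(s)=s\log s$, approximate by $s\log(s+\sigma)$ with
$\sigma\to0$.

\subsection{The second moment}

\begin{lemma}\label{lem:moment}
We have $\int\Omega\log(\Omega/G)\le m$ and $W^2\le Cm$.
\end{lemma}

\begin{proof}
The first bound follows from
\[
 \int\Omega\log\frac\Omega G\le\int G\log G-\int\Omega\log G=\int y\,w .
\]
Since $x\log x-x+1\ge\frac{(x-1)^2}{2(x+1)}$ for $x>0$, it implies
$\int w^2/(\Omega+G)\le2m$. By the Cauchy--Schwarz inequality,
$W^2\le2m\int\jx^{24}(\Omega+G)$.
\end{proof}

\subsection{The energy}

\begin{lemma}\label{lem:energy}
We have $N\ge0$, $0\le D\le m/(4\pi)$ and $|\int Gw|\le m/(4\pi)$. For every
$\sigma>0$,
\begin{equation}\label{eq:energy}
 N+\|w\|_2^2\le\sigma m+C_\sigma D .
\end{equation}
\end{lemma}

\begin{proof}
The function $\mu(a)=\int_{\{y>a\}}w=\int_{\{y\le a\}}(G-\Omega)$ is nonnegative, because
$\Omega\preceq G$, and $\int_0^\infty\mu=m$. Hence
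\[
 J(\lambda):=-\lambda\int e^{-y/\lambda}\,w=\int_0^\infty e^{-a/\lambda}\mu(a)\dd a
\]
is nondecreasing in $\lambda>0$, with values in $[0,m]$. Taking $\lambda=1$ gives the
bound on $\int Gw$.

Let $N_s=\|e^{s\Delta}G\|_2^2-\|e^{s\Delta}\Omega\|_2^2$. It is nonnegative by
Proposition~\ref{prop:comparison}, and $N_0=N$. The kernel of $e^{2s\Delta}$ is
$(8\pi s)^{-1}e^{-|\xi-\eta|^2/(8s)}$. So Frullani's formula
$\int_0^\infty(e^{-1/(8s)}-e^{-a/(8s)})\dd s/s=\log a$ gives
\[
 D=\int_0^\infty N_s\dd s .
\]
Expanding the square, and using $e^{2s\Delta}G=e^{-y/(1+2s)}/(4\pi(1+2s))$, we find
\[
 N_s+\|e^{s\Delta}w\|_2^2=\frac{J(1+2s)}{2\pi(1+2s)^2}.
\]
Thus $0\le D\le m/(4\pi)$.

Since $\int w=0$ and $\int\xi w=0$, we have $|\hat w(k)|\le CW|k|^2$. By Plancherel's
theorem and Lemma~\ref{lem:moment}, $\|e^{s\Delta}w\|_2^2\le Cm/s^3$. For $s\ge1$ it
follows that
\[
 N+\|w\|_2^2=\frac{J(1)}{2\pi}\le\frac{J(1+2s)}{2\pi}\le9s^2N_s+\frac{Cm}s .
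\]
Averaging over $s\in[A,2A]$ gives $N+\|w\|_2^2\le36AD+Cm/A$. Choose $A\ge1$ large.
\end{proof}

\subsection{The enstrophy}

\begin{lemma}\label{lem:enstrophy}
For every $\sigma>0$ there are $K_\sigma,C_\sigma>0$ such that
\begin{equation}\label{eq:enstrophy}
 \|w\|_2^2\le\sigma m+K_\sigma(\Pi+3N)+C_\sigma m^{5/4}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Reduction to a quadratic form.} We have $\Delta G=(y-1)G$,
$2\|\nabla G\|_2^2=\|G\|_2^2$ and $N=-2\int Gw-\|w\|_2^2$. Therefore
\[
 \Pi+3N=2\|\nabla w\|_2^2-4\|w\|_2^2-4\int(1+y)Gw .
\]
Define $\Phi$ on $[0,1/(4\pi)]$ by $\Phi(0)=0$ and $\Phi'(s)=s(1-\log(4\pi s))$. Then
$\Phi'(G)=(1+y)G$, and $\Phi''(s)=-\log(4\pi s)$ is nonnegative and decreasing. So
$\Phi''\ge y-\log_+(\Omega/G)$ between the values $G(\xi)$ and $\Omega(\xi)$. By Taylor's
formula,
\[
 0\ge\int\big(\Phi(\Omega)-\Phi(G)\big)\ge\int(1+y)Gw+\frac12\int yw^2-\frac12E,
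 \qquad E:=\int w^2\log_+\frac\Omega G .
\]
We conclude that
\begin{equation}\label{eq:Q}
 \Pi+3N\ge2\cQ(w)-2E,\qquad\cQ(w):=\int\big(|\nabla w|^2+(y-2)w^2\big).
\end{equation}

\step{Bound on $E$} For $x\ge1$ we have $(x-1)\log x\le2(x\log x-x+1)$. So
$\int w\log_+(\Omega/G)\le2m$ by Lemma~\ref{lem:moment}. Also $\log_+(\Omega/G)\le y$,
because $\Omega\le1/(4\pi)$. Two applications of the Cauchy--Schwarz inequality and the
Gagliardo--Nirenberg inequality $\|w\|_5^5\le C\|w\|_1\|\nabla w\|_2^4$ give
\[
 E^2\le2m\int y|w|^3\le2m\Big(\int y^2|w|\Big)^{1/2}\|w\|_5^{5/2}
 \le CmW\|\nabla w\|_2^2\le Cm^{3/2}\|\nabla w\|_2^2 .
\]

\step{The harmonic oscillator} The eigenvalues of $-\Delta+y$ in $L^2(\R^2)$ are
$1,2,3,\dots$ The first two eigenspaces are spanned by $G$ and by $\xi_1G,\xi_2G$. Write
the orthogonal decomposition $w=cG+(a\cdot\xi)G+v$. Then
\[
 \cQ(w)=\cQ(v)-c^2\|G\|_2^2,\qquad\cQ(v)\ge\|v\|_2^2,\qquad\cQ(v)\ge\tfrac13\|\nabla v\|_2^2 .
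\]
By Lemmas~\ref{lem:energy} and~\ref{lem:moment}, $|c|\le Cm$ and
$|a|\le C\|w\|_1\le C\sqrt m$. As $m\le C$, we get
$\|\nabla w\|_2\le C(\sqrt m+\sqrt{\cQ(v)})$, and hence $2E\le\cQ(v)+Cm^{5/4}$. Now
\eqref{eq:Q} yields
\begin{equation}\label{eq:v}
 \|v\|_2^2\le\cQ(v)\le\Pi+3N+Cm^{5/4}.
\end{equation}

\step{The translation modes} Let $A\ge1$. Since $\int\xi w=0$,
\[
 \frac a2\int_{|\xi|<A}|\xi|^2G=-\int_{|\xi|<A}\xi\,v-\int_{|\xi|>A}\xi\,w .
\]
Thus $|a|\le CA^2\|v\|_2+C\sqrt m/A$, and
$\|w\|_2^2\le CA^4\|v\|_2^2+Cm/A^2+Cm^2$. Choose $A$ large and use \eqref{eq:v}.
\end{proof}

\section{The nonlinear estimates}

We now prove Theorem~\ref{thm:main}. Throughout, $\delta$ is small and $0<t<T_\delta$.

\subsection{The bootstrap}
We introduce the radius
\[
 L(t)=\Big(\frac{1+\tau}{\delta\tau}\Big)^{(1-p')/13}.
\]
It is decreasing, and it tends to infinity as $t\to0$. Also $L\ge\delta^{-(1-p')/13}$, so
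$L$ is large and $1/\delta$ is at most a fixed power of $L$. We claim that
\begin{equation}\label{eq:L}
 \eps^2\le CL^{-13},\qquad\ell\le CL^{1/2},\qquad-\frac{t\de_tL}L\le\frac12,\qquad
 \int_0^t\frac{1+\kappa}L\,\frac{\dd s}s\le CL(t)^{-1/2}.
\end{equation}
The first bound is an equality up to a constant if $\varsigma=1$. If $\varsigma=-1$, it
follows from $\eps^2\le C\delta^{1-p'}\tau\le C(\delta\tau)^{1-p'}$. The second comes from
the definition of $T_\delta$, and the third from $-t\de_tL/L=(1-p')/(13(1+\tau))$. For
the fourth, note that $1\le(1+\tau)^{-1}+|\alpha|\kappa$. Hence
$(1+\kappa)/L\le Ct\de_t(1/L)+C\kappa/L$, and by \eqref{eq:clock} the integral is at most
$C\ell/L$.

With $c_0$ from Lemma~\ref{lem:centers}, our bootstrap hypothesis on an interval $(0,T]$
is
\begin{equation}\label{eq:B}\tag{B}
 W_i\le\eps^2L,\qquad|Z_i-z_i|\le c_0\ds,\qquad i=1,2,3 .
\end{equation}

It holds for small $T$, depending on $\delta$. Indeed, by \eqref{eq:gauss}, the second
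condition holds for small $t$, and Lemmas~\ref{lem:field} and~\ref{lem:moment} apply with
$M=C_\delta$. So \eqref{eq:m} gives
$t\de_tm+m\le C_\delta\eps^2\sqrt m\le\frac12m+C_\delta\eps^4$. By \eqref{eq:ode},
\begin{equation}\label{eq:start}
 m\le C_\delta\eps^4\quad\text{and}\quad W\le C_\delta\eps^2\qquad\text{for small }t .
\end{equation}
This implies the first condition, because $L\to\infty$ as $t\to0$.

From now on we assume \eqref{eq:B} on $(0,T]$, with $T<T_\delta$. Constants are
independent of $\delta$ and $T$. By \eqref{eq:L} we have $W_i\le\eps\le1$. So
Lemma~\ref{lem:field} applies with an absolute constant $M$, and
\begin{equation}\label{eq:R}
 |R|\le C\eps^4\jx^4 .
\end{equation}

\subsection{Bound on the tails}

\begin{lemma}\label{lem:tails}
Under \eqref{eq:B}, we have $\int\jx^{24}\Omega\le C$ on $(0,T]$.
\end{lemma}

\begin{proof}
\emph{A crude bound.} Let $X=\int\jx^{48}\Omega$. Since $|\gamma u_\Omega+V|\le C$,
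equation \eqref{eq:Omega} gives
$t\de_tX\le-24X+C\delta^{-1}X^{47/48}\le-X+C\delta^{-48}$. By \eqref{eq:ode},
$X\le C\delta^{-48}$.

\step{A cutoff along the streamlines} Fix a smooth nondecreasing function $\vartheta$,
equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. On the annulus
$L/10\le|\xi|\le L$ define
\[
 \rho=\vartheta(\chi),\qquad\chi=\log\frac{|\xi|}L+\frac{2\pi}\gamma P .
\]
There $|\nabla^jP|\le C\eps^2L^{2-j}$, and $\eps^2L^2$ is small. So $\rho$ extends
smoothly by $0$ inside the annulus and by $1$ outside, and $|\nabla^j\rho|\le CL^{-j}$
for $j\le2$. By \eqref{eq:PR} and \eqref{eq:L}, on the annulus,
\[
 t\de_t\chi-\tfrac12\xi\cdot\nabla\chi\le-\frac{t\de_tL}L-\frac12+C(1+\kappa)\eps^2L^2
 \le\frac{C(1+\kappa)}L .
\]
The field $\gamma K+\nabla^\perp P$ is a multiple of $\nabla^\perp\chi$, and
$|u_G-K|\le e^{-L^2/400}$ on the annulus. With \eqref{eq:R}, we get
\[
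 \frac1\delta\big|(\gamma u_G+V)\cdot\nabla\rho\big|
 =\frac1\delta\big|(\gamma(u_G-K)+R)\cdot\nabla\rho\big|
 \le\frac CL\Big(\frac{e^{-L^2/400}}\delta+\kappa\eps^2L^4\Big)\le\frac{C(1+\kappa)}L .
\]

\step{Iteration} For even $k\ge0$ let $Y_k=\int\rho^k\Omega$, so that $Y_0=1$. Apply
\eqref{eq:test} to $f=\rho^k$ with $k\ge2$. By the last two displays and $\vartheta'\ge0$,
the first integral in \eqref{eq:test} is at most $C_k(1+\kappa)L^{-1}Y_{k-2}$. Since
$|u_w|\le C$, the second term is at most $C_k\delta^{-1}e^{-L^2/400}\le C_kL^{-k}$. For the
third, the bounds on $\nabla\rho$ and $\nabla^2\rho$ give
\[
 |\nabla f(\xi)-\nabla f(\eta)|\le C_kL^{-2}|\xi-\eta|\big(\rho(\xi)^{k-2}+\rho(\eta)^{k-2}\big).
\]
Hence, by \eqref{eq:B},
\[
 \frac{|B(f)|}\delta\le\frac{C_kW}{\delta L^2}\int\rho^{k-2}(\Omega+G)
 \le\frac{C_k\kappa}L\big(Y_{k-2}+L^{2-k}\big).
\]
Altogether, $t\de_tY_k\le C_k(1+\kappa)L^{-1}(Y_{k-2}+L^{2-k})$. Moreover $Y_k\to0$ as
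$t\to0$, by \eqref{eq:gauss}. Since $1/L$ is increasing, the last bound in \eqref{eq:L}
gives by induction
\[
 Y_k\le C_kL^{-k/4}.
\]

\step{Conclusion} For a fixed, sufficiently large $k$,
\[
 \int_{|\xi|>L}\jx^{24}\Omega\le(XY_k)^{1/2}\le C_k\delta^{-24}L^{-k/8}\le C .
\]
On the other hand, $\int_{|\xi|\le L}\jx^{24}\Omega\le C+CL^{12}W\le C+CL^{13}\eps^2\le C$.
\end{proof}

By \eqref{eq:dom} and Lemma~\ref{lem:tails}, the results of Section~\ref{sec:ineq} hold
for each $\Omega_i(t)$ with uniform constants. In particular $W\le C\sqrt m$.

\subsection{The balance laws}
With $g_n$ from Lemma~\ref{lem:corrector}, set
\[
 \phi=\frac1\gamma(g_2P_2+g_3P_3),\qquad
 \widetilde m=m+\frac12\int\phi\,w,\qquad\widetilde D=D+\frac1\gamma\int P\,w .
\]
By \eqref{eq:PR}, we have $|\nabla^j\phi|\le C\eps^2\jx^5$ for $j\le2$ and
$|t\de_t\phi|\le C(1+\kappa)\eps^2\jx^5$. The same bounds hold for $P$. In particular,
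\begin{equation}\label{eq:tilde}
 |\widetilde m-m|+|\widetilde D-D|\le C\eps^2\sqrt m .
\end{equation}

\begin{lemma}\label{lem:balance}
Let $F=(1+\kappa)\eps^2(\sqrt m+\eps^2)$. Under \eqref{eq:B}, for every $\sigma>0$,
\begin{align}
 t\de_t\widetilde m+m&\le\kappa\big(\sigma m+C_\sigma\|w\|_2^2\big)+CF,\label{eq:bm}\\
 t\de_t\widetilde D+N&\le CF,\label{eq:bD}\\
 t\de_tN&=\Pi .\label{eq:bN}
\end{align}
\end{lemma}

\begin{proof}
To get \eqref{eq:bN}, multiply \eqref{eq:Omega} by $\Omega$ and integrate.

\step{The second moment} Since $\xi\cdot\nabla^\perp P=-\de_\theta P$, \eqref{eq:m} and
\eqref{eq:R} give
\begin{equation}\label{eq:m2}
 t\de_tm+m=-\frac1{2\delta}\int(\de_\theta P)\,w+O(F).
\end{equation}
Now apply \eqref{eq:test} to $f=\phi$. The functions $\phi$, $t\de_t\phi$, $\cL^*\phi$ and
$u_G\cdot\nabla\phi=\varpi\de_\theta\phi$ have zero mean on circles. In their integrals we
may thus replace $\Omega$ by $w$. In particular
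$\int(t\de_t\phi+\cL^*\phi)\Omega=O(F)$. Integrating by parts, and using
$\nabla G=-\xi G/2$,
\[
 \int(u_w\cdot\nabla\phi)\,G=-\frac12\int G\phi\;\de_\theta\Delta^{-1}w
 =\frac12\int w\;\de_\theta\Delta^{-1}(G\phi).
\]
By \eqref{eq:corrector}, it follows that
\[
 \gamma\int(u_G\cdot\nabla\phi)\,\Omega+\gamma\int(u_w\cdot\nabla\phi)\,G=\int(\de_\theta P)\,w .
\]
Next, $\int(\nabla^\perp P\cdot\nabla\phi)\,G=-\frac12\int G\phi\,\de_\theta P=0$, because
$P_n\de_\theta P_{n'}$ has zero mean on circles for all $n,n'$. Hence
\[
 \frac1\delta\int(V\cdot\nabla\phi)\,\Omega
 =\frac1\delta\int(\nabla^\perp P\cdot\nabla\phi)\,w+\frac1\delta\int(R\cdot\nabla\phi)\,\Omega
 =O\Big(\frac{\eps^4W+\eps^6}\delta\Big)=O(F).
\]
Finally, the bound on $\nabla^2\phi$ gives $|B(\phi)|\le C\eps^2\|w\|_1W$. So
\[
 t\de_t\int\phi\,w=\frac1\delta\int(\de_\theta P)\,w+O\big(F+\kappa\|w\|_1\sqrt m\big).
\]
Add half of this identity to \eqref{eq:m2}. The terms containing $\de_\theta P$ cancel.
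Since $\|w\|_1\le CA\|w\|_2+C\sqrt m/A$ for every $A\ge1$, Young's inequality gives
\eqref{eq:bm}.

\step{The energy} Let $\Psi=\Delta^{-1}\Omega$. Then
\[
 t\de_t\widetilde D=\int\Big(\Psi+\frac P\gamma\Big)t\de_t\Omega+\frac1\gamma\int(t\de_tP)\,w .
\]
By symmetrization, $\int(\xi\cdot\nabla\Psi)\,\Omega=1/(4\pi)=2\|G\|_2^2$. Therefore
$\int\Psi\,\cL\Omega=\|\Omega\|_2^2-\frac12\int(\xi\cdot\nabla\Psi)\,\Omega=-N$. The velocity in
\eqref{eq:Omega} is $\nabla^\perp(\gamma\Psi+P)+R$, and its first part is orthogonal to
$\nabla(\Psi+P/\gamma)$. We obtain
\[
 t\de_t\widetilde D+N=\frac1\gamma\int(t\de_tP+\cL^*P)\,w
 +\frac1{\gamma\delta}\int(R\cdot\nabla P)\,\Omega+\frac1\delta\int(R\cdot\nabla\Psi)\,\Omega .
\]
The first two terms are $O(F)$. In the third, write
\[
 \Omega\nabla\Psi=G\nabla\Delta^{-1}G+w\nabla\Delta^{-1}G+\Omega\nabla\Delta^{-1}w .
\]
The first piece is the gradient of a rapidly decreasing radial function, so it is
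orthogonal to $R$. The second contributes $O(\eps^4W/\delta)$. The third contributes
$O(\eps^4\|w\|_1/\delta)$, by Fubini's theorem and \eqref{eq:holder}. This proves
\eqref{eq:bD}.
\end{proof}

\subsection{Bound on the profiles}

\begin{proposition}\label{prop:m}
Under \eqref{eq:B}, we have $m\le C\eps^4$ on $(0,T]$.
\end{proposition}

\begin{proof}
\emph{The expanding case.} Here $\kappa\le1/\alpha$. So \eqref{eq:bm} and Young's inequality
give
\[
 t\de_t\widetilde m\le-\tfrac34m+C_1\|w\|_2^2+C\eps^4 .
\]
By \eqref{eq:B}, $m\le W\le\eps$ is small. Hence Lemma~\ref{lem:enstrophy} provides $K_1>0$
such that
\[
 C_1\|w\|_2^2\le\tfrac14m+K_1(\Pi+3N).
\]
Lemma~\ref{lem:energy} then provides $K_2\ge3K_1$ such that $K_1N\le\frac14m+K_2D$. Define
\[
 \cE=\widetilde m-K_1N+K_2\widetilde D .
\]
By \eqref{eq:tilde} and Lemma~\ref{lem:energy},
$\frac12m-C\eps^4\le\cE\le C(m+\eps^4)$. By \eqref{eq:bD}, \eqref{eq:bN} and $N\ge0$,
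\[
 t\de_t\cE\le-\tfrac12m-(K_2-3K_1)N+CF\le-\tfrac14m+C\eps^4\le-c\,\cE+C\eps^4
\]
for some $c>0$. Now \eqref{eq:ode} gives $\cE\le C\eps^4$, and so $m\le C\eps^4$.

\step{The collapsing case} Here $\lambda:=t\de_t\eps/\eps=\frac12(1+|\alpha|\kappa)$ is
comparable to $1+\kappa$. By \eqref{eq:bm}, \eqref{eq:energy} and Young's inequality, there
is $K_3>0$ such that
\[
 t\de_t\widetilde m\le\lambda\big(\tfrac14m+K_3D+C\eps^4\big).
\]
Define $\cE=\widetilde m+K_3\widetilde D$. Then $\cE\ge\frac12m+K_3D-C\eps^4$ by
\eqref{eq:tilde}. By \eqref{eq:bD} and $N\ge0$,
\[
 t\de_t\cE\le\lambda\big(\tfrac12m+K_3D+C\eps^4\big)\le\lambda\,(\cE+C\eps^4).
\]
In other words, $\de_t(\cE/\eps)\le C\eps^2\de_t\eps$. By \eqref{eq:start}, $\cE/\eps\to0$ as
$t\to0$. Hence $\cE\le C\eps^4$, and $m\le C\eps^4$ because $D\ge0$.
\end{proof}

\subsection{Improvement of the bootstrap}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
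Under \eqref{eq:B}, Proposition~\ref{prop:m} and Lemma~\ref{lem:moment} give
$W_i\le C\eps^2$ for $i=1,2,3$. By \eqref{eq:Z} and \eqref{eq:Zerr}, the hypotheses of
Lemma~\ref{lem:centers} then hold, and $|Z_i-z_i|\le C\eps^4\ell^3\ds$. These are the bounds
\eqref{eq:main} on $(0,T]$.

By \eqref{eq:L}, $\eps^4\ell^3\le CL^{-24}$, and $L$ is uniformly large if $\delta_0$ is
small. So both inequalities in \eqref{eq:B} hold with an extra factor $\frac12$ on the
right. By continuity in time, \eqref{eq:B} and \eqref{eq:main} hold on all of
$(0,T_\delta)$. The bound \eqref{eq:L1} follows from \eqref{eq:profile}, since
$|\gamma_i|\le1$.
\end{proof}

\section{The vanishing viscosity vortex burst limit}

\begin{proof}[Proof of Corollary~\ref{cor:burst}]
The initial triangle has size $d_\nu$, so $\Tadv=d_\nu^2/(\alpha\Gamma)\to0$, and its
inviscid motion is $z_i(t)=z_i^{\rm b}(t+\Tadv)$. The constants in Theorem~\ref{thm:main} do
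not change when the triangle is rotated or dilated. By assumption $T_\delta>T$ for small
$\nu$. Hence, for $0<t\le T$ and $\operatorname{Lip}\varphi\le1$,
\[
 \Big|\int\varphi\,\omega_i\dd x-\Gamma_i\varphi(z_i(t))\Big|
 \le\Gamma\Big(\sqrt{\nu t}\int|\xi|\,\Omega_i+|Z_i-z_i|\Big)
 \le C\Gamma\sqrt{\nu t}\,(1+\eps^3\ell^3)\le C\Gamma\sqrt{\nu T}.
\]
The conclusion follows because $z_i^{\rm b}$ is uniformly continuous on $[0,T+1]$.
\end{proof}

\end{document}
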